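\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\sect}[1]{\setcounter{equation}{0}\section{#1}}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\Wt{W_{\mathrm{tot}}}

\title{{\bf $G$-Flux, Parity and Exact Vacua on $Spin(7)$ Manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip16pt
\maketitle

\begin{abstract}
We construct an $\mathcal{N}=1$ Minkowski vacuum of $M$-theory with non-zero
4-form flux on a smooth compact manifold of holonomy exactly $Spin(7)$. The
flux is correctly quantized, cancels the tadpole together with six membranes,
and gives mass to at least 254 metric moduli. A discrete symmetry which involves
a reflection of space-time protects the vacuum against all perturbative and
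instanton corrections to the superpotential.
\end{abstract}

\newpage

\sect{Introduction}

Compactification of $M$-theory on a manifold $X$ of $Spin(7)$ holonomy leaves
two supercharges in three dimensions. Such backgrounds can carry 4-form flux $G$,
subject to two global constraints. One is the quantization law \cite{witten}:
\be
\Big[{G\over 2\pi}\Big]-{\lambda\over 2}\in H^4(X,\Z),
\qquad \lambda={p_1(X)\over 2}
\label{quant}
\ee
The other is the cancellation of membrane charge \cite{SVW}:
\be
{\chi(X)\over 24}=N_{M2}+{1\over 2}\int_X {G\wedge G\over (2\pi)^2}
\label{tadpole}
\ee
Acharya, de la Ossa and Gukov \cite{AOG}, following
\cite{gukov,becker}, showed that to leading order at large radius a
supersymmetric Minkowski vacuum requires
\be
G\in H^4_{{\bf 27}^+}(X,\R)
\label{susy}
\ee
They also showed that this is the condition $W=dW=0$ for the superpotential
\be
W={1\over 2\pi}\int_X G\wedge\Omega
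\label{W}
\ee
where $\Omega$ is the Cayley form. The effective theory was later worked out in
\cite{BCGLMP,constantin}, and more general warped backgrounds were described in
\cite{MS}. Recently Ashmore and Sethi \cite{AS} extended (\ref{W}) to an
off-shell functional for these backgrounds in two-derivative supergravity.

Two problems remain. The first is existence. Condition (\ref{susy}) imposes
$b^4_-+1$ equations on $b^4_-$ shape moduli, for a quantized class whose norm
is bounded by (\ref{tadpole}). We know of no compact manifold of holonomy
$Spin(7)$ on which a solution with $G\neq0$ has been established. The global
constraint is left for future work in \cite{AS}, and in a related Type IIA
problem quantization and the tadpole obstruct the simplest orbifold candidates
\cite{CHRW}. The second problem is that the superpotential is real and receives
corrections \cite{AOG,BCGLMP}. Because the equations are overdetermined, an
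arbitrarily small correction can remove a solution. Becker, Robbins and Witten
\cite{BRW} showed that supersymmetry holds to all orders in the inverse radius,
but their argument uses a reflection symmetry which is broken when $G\neq 0$.

In this note we solve both problems for Joyce's manifold $X$ with
$b^2=b^3=0$, $b^4=2446$ and $\chi/24=102$ \cite{joyce}. We find:
\begin{enumerate}
\item[(i)] There are metrics of holonomy $Spin(7)$ on $X$ and an explicit flux
$G$ for which (\ref{quant}), (\ref{tadpole}) and (\ref{susy}) all hold, with
\be
{1\over 2}\int_X {G\wedge G\over (2\pi)^2}=96,\qquad N_{M2}=6
\label{main}
\ee
\item[(ii)] At these metrics the Hessian of $W$ has rank at least $254$.
\item[(iii)] For a suitable position of the membranes, the full superpotential
$\Wt$ obeys $\Wt=d\Wt=0$ on a six-parameter family of these backgrounds. The
overall radius is one of the parameters.
\end{enumerate}
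Statements (i) and (ii) are purely geometric. They concern the smooth
Ricci-flat metric, not only its orbifold limit. Statement (iii) follows from a
general criterion given in section 3.2. It makes the usual assumption that at
large radius the light fields are described by a Wilsonian $\mathcal{N}=1$
action which respects the symmetries of $M$-theory. No knowledge of the
corrections is needed. We do not stabilize all the moduli.

The idea is to undo the effect of a reflection on $G$ by an isometry of $X$.
That parity protects three-dimensional $\mathcal{N}=1$ moduli spaces is known
from \cite{BRW} and from the field theory analysis of Gaiotto, Komargodski and
Wu \cite{GKW}. Its role in non-compact $Spin(7)$ models was studied in
\cite{GST,CHTZ}. Discrete R-symmetries were used to obtain $W=0$ in Type IIB
flux vacua in \cite{DGKT}, and fluxes made of planes in a Fermat fourfold appear
in \cite{BV}. What is new here is the criterion in the presence of flux and,
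above all, a compact example. The difficulty is that the symmetry group must be
large, whereas a flux with a large symmetry group tends to exceed the bound
(\ref{tadpole}).

We close the introduction by describing $X$ and determining what (\ref{quant})
means on it.

\subsection{The Manifold and its Cohomology}

Let $Y\subset\CP^5_{1,1,1,1,4,4}$ be the Calabi--Yau orbifold defined by
\be
f=z_0^{12}+z_1^{12}+z_2^{12}+z_3^{12}+u^3-uv^2=0
\ee
It has three $\C^4/\Z_4$ singularities at $z=0$, namely $p_0$ with
$[u:v]=[0:1]$ and $p_\pm$ with $[u:v]=[\pm1:1]$. These are the only fixed
points of the antiholomorphic involution
\be
\sigma:(z_0,z_1,z_2,z_3;u,v)\mapsto
(\bar z_1,-\bar z_0,\bar z_3,-\bar z_2;\bar u,\bar v)
\ee
Up to a linear change of $u,v$ this is the first example of \cite[\S7]{joyce}.
Let $\omega$ be the Ricci-flat K\"ahler form and $\theta$ the holomorphic volume
form, with $\sigma^*\theta=\bar\theta$. Then
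$\Omega_Z={1\over2}\omega^2+\mathrm{Re}\,\theta$ descends to $Z=Y/\sigma$, which
has three singularities $\R^8/Q_8$. Here $Q_8$ is the quaternion group.

Each singularity can be resolved by an ALE space $E$, a free $\Z_2$ quotient of
the total space of $\mathcal{O}(-4)\to\CP^3$ with the Calabi metric. There are
two ways to glue in $E$. We use the second way of \cite[\S4]{joyce} at all three
points, in which the complex structure of $\mathcal{O}(-4)$ differs from that
of $Y$. Joyce proves that the result
\be
X=U\cup E_0\cup E_+\cup E_-
\ee
where $U$ is $Z$ with three balls removed, has metrics of holonomy $Spin(7)$,
and that
\be
b^2=b^3=0,\qquad b^4_+=1639,\qquad b^4_-=807,\qquad \chi=2448
\ee

We need the integral cohomology. On $\C^6$ the weighted $U(1)$ action and
$\sigma$ generate the group $Pin(2)\subset SU(2)$, and $Z$ is the quotient of
the link of $\{f=0\}$ by this group. The link is 3-connected \cite{milnor}. It
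stays so when we remove the three circles over the singular points, and the
action is then free. Similarly $E$ is a free quotient of $S^7\times\C$ by
$Pin(2)$. Hence $U$ and $E$ have the homology of $BPin(2)$ in degrees up to
three. As $BPin(2)$ is an $\mathbb{RP}^2$ bundle over $\mathbb{HP}^\infty$, we
get $H_3(U,\Z)=H_3(E,\Z)=0$. The boundaries $S^7/Q_8$ have
$H_2=0$, $H^3=0$ and $H^4=\Z_8$. The Mayer--Vietoris sequence therefore gives
\be
H_3(X,\Z)=0
\label{H3}
\ee
It also identifies $H^4(X,\Z)$ with the collections of classes on the four
pieces which agree on the boundaries. By (\ref{H3}), $H^4(X,\Z)$ has no torsion
and $H^3(X,U(1))=0$. A $C$-field on $X$ is thus determined, up to gauge
equivalence, by its field strength.

On $U$ and on $E$, let $\kappa$ be the second Chern class of the rank two bundle
associated with $Pin(2)\subset SU(2)$. On the double covers it becomes $-H^2$,
where $H$ is the hyperplane class. On each boundary both versions of $\kappa$
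restrict to $c_2$ of the unique two-dimensional irreducible representation of
$Q_8$. Now $p_1=(4+2\cdot 4^2-12^2)H^2=-108H^2$ on $Y$, and
$p_1=(4+4^2)H^2=20H^2$ on $\mathcal{O}(-4)$. Neither piece has torsion in
degree four, so
\be
\lambda|_U=54\,\kappa,\qquad \lambda|_E=-10\,\kappa
\ee
Since $27\equiv-5 \pmod 8$, the classes $27\kappa$ and $-5\kappa$ glue to an
integral class on $X$. Thus $\lambda$ is even, and (\ref{quant}) says that
$G/2\pi$ is integral.

Finally, over the reals there is an orthogonal decomposition
\be
H^4(X,\R)=H^4(Y,\R)^\sigma\oplus\R^3
\label{split}
\ee
The last summand comes from the three ALE spaces. It is negative definite,
because the compactly supported representative of $H^2$ on $\mathcal{O}(-4)$
has square $-1/4$.

\sect{Supersymmetric Flux in $D=11$ Supergravity}

The harmonic forms of $X$ are not known, so (\ref{susy}) cannot be checked
directly. We will deduce it from symmetry. Suppose that a finite group $\Gamma$
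acts on $X$ preserving $\Omega$, and that
\be
\gamma^*G=\epsilon(\gamma)\,G,\qquad \epsilon:\Gamma\to\{\pm1\}
\label{eps}
\ee
for a non-trivial character $\epsilon$. The decomposition
$H^4=H^4_{{\bf 1}^+}\oplus H^4_{{\bf 27}^+}\oplus H^4_{{\bf 35}^-}$ is
$\Gamma$-invariant, and $\Gamma$ acts trivially on the first summand. Therefore
(\ref{susy}) holds whenever $\epsilon$ does not occur in $H^4_{{\bf 35}^-}$.

\subsection{The Symmetry Group}

Put $\zeta=e^{2\pi i/24}$. Let $\Gamma$ be generated by the maps which send
$(z_0,z_1,z_2,z_3;u,v)$ to
\begin{align}
\gamma_1&:\ (\zeta^2z_0,\ \zeta^{-2}z_1,\ z_2,\ z_3;\ u,\ v)\nonumber\\
\gamma_2&:\ (z_2,\ z_3,\ z_0,\ z_1;\ u,\ v)\\
\gamma_3&:\ (\zeta z_0,\ \zeta^{-1}z_1,\ \zeta z_2,\ \zeta^{-1}z_3;\ -u,\ v)
\nonumber
\end{align}
We also write $\gamma_1'=\gamma_2\gamma_1\gamma_2$. All these maps commute with
$\sigma$. The first two preserve $f$ and have determinant $1$, while $\gamma_3$
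sends $f$ to $-f$ and has determinant $-1$. So they all preserve $\theta$, which
is the residue of the Euler form divided by $f$. They preserve $\omega$ by the
uniqueness of the Ricci-flat metric in its class, and hence they preserve
$\Omega_Z$.

In the chart $v=1$ the $z_i$ are uniformizing coordinates at each singular
point. The stabilizer of the point acts on them linearly and commutes with
$Q_8$. It therefore acts through the centralizer $Sp(2)$ of $Q_8$ in $O(8)$.
This connected group acts on $E$ and preserves its $Spin(7)$ structure, for
either way of gluing. The element $\gamma_3$ exchanges $p_+$ and $p_-$, which we
have resolved in the same way. Thus $\Gamma$ acts on $X$.

To see that the metric can be taken invariant, we recall how it is constructed
\cite[Thm.~15.2.13, Thm.~13.6.1 and \S13.7]{book}; see also the summary in
\cite[\S2]{tanaka}. One first glues in ALE spaces of size $t$, using the
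exponential map and a radial cut-off. This gives a $Spin(7)$ structure
$\Omega'_t$ which equals $\Omega_Z$ beyond a distance $\delta$ of order
$t^{4/5}$ from the singular points. Its curvature is $O(t^{-2})$ and its
injectivity radius is at least a constant times $t$. Moreover
$d\Omega'_t+d\varphi=0$ for a 4-form with $\|\varphi\|_{L^2}=O(t^{13/3})$. For
small $t$ there is then a torsion-free structure
\be
\Omega_t=\Omega'_t+\eta-F(\eta),\qquad \|\eta\|_{C^0}=O(t^{1/3})
\label{joycesol}
\ee
where $F$ is a universal pointwise function with $|F(\eta)|\le C|\eta|^2$. The
form $\eta$ is the limit of a sequence with $\eta_0=0$, in which $\eta_j$ is the
unique anti-self-dual form, orthogonal to the harmonic forms, such that
\be
d\eta_j=d\varphi+dF(\eta_{j-1})
\label{iter}
\ee
The 3-form primitives used in the gluing can be averaged over $\Gamma$, and the
iteration involves no choices. Hence $\Omega_t$ is $\Gamma$-invariant. From now
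on $t$ is small and fixed. The supergravity limit is reached by scaling up the
whole metric.

\subsection{The Flux and its Charge}

For $\alpha^{12}=\beta^{12}=-1$ the orbifold $Y$ contains the plane
\be
L(\alpha,\beta)=\{z_0=\alpha z_2,\ z_1=\beta z_3,\ u=0\}\cong\CP^2_{1,1,4}
\ee
which passes through $p_0$ and misses $p_\pm$. Put $\rho=e^{i\pi/3}$ and
$n_\alpha=-i\alpha^6=\pm1$, and consider the cycle
\be
D=\sum_{\alpha^{12}=-1}n_\alpha\,L(\alpha,\rho/\alpha)
\ee

Its image in $Z$ defines an integral class on $X$. Indeed, after we remove the
ball around $p_0$, each of the twelve planes has a boundary in $S^7/Q_8$. These
boundaries are permuted transitively by $\gamma_1$, which acts through the
connected group $Sp(2)$, so they are homologous. Since $\sum n_\alpha=0$, the
total boundary is trivial in $H_3(S^7/Q_8,\Z)$, and the chain closes up to a
cycle in $U$. We define $G/2\pi$ to be its Poincar\'e dual in $X$. It obeys
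(\ref{quant}), and it has no component in the $\R^3$ of (\ref{split}).

The involution $\sigma$ maps $L(\alpha,\beta)$ to $L(1/\beta,1/\alpha)$ and
preserves orientations. Using $\rho^6=1$, the component of $G/2\pi$ in
$H^4(Y,\R)^\sigma$ is
\be
\widetilde G=D+\sigma D=\sum_{\alpha^{12}=-1}n_\alpha
\big[L(\alpha,\rho/\alpha)+L(\alpha,\bar\rho/\alpha)\big]
\label{Gtilde}
\ee
This is a primitive class of type $(2,2)$. The generators $\gamma_1$,
$\gamma_2$, $\gamma_3$ send $(\alpha,\beta)$ to
$(\zeta^2\alpha,\zeta^{-2}\beta)$, $(1/\alpha,1/\beta)$ and $(\alpha,\beta)$
respectively. As $n_{\zeta^2\alpha}=n_{1/\alpha}=-n_\alpha$, equation
(\ref{eps}) holds with
\be
\epsilon(\gamma_1)=\epsilon(\gamma_1')=\epsilon(\gamma_2)=-1,
\qquad \epsilon(\gamma_3)=+1
\label{epsvalues}
\ee

Next we compute the charge. Two planes with $\alpha\neq\alpha'$ and
$\beta\neq\beta'$ meet only at $p_0$, transversally, and have intersection
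number $1/4$. The twelve planes with a given $\alpha$, or with a given $\beta$,
add up to the class $4H^2$, which has intersection number $1$ with every plane.
These facts determine all the intersection numbers:
\be
L(\alpha,\beta)\cdot L(\alpha',\beta')={1\over4}-2\delta_{\alpha\alpha'}
-2\delta_{\beta\beta'}+24\,\delta_{\alpha\alpha'}\delta_{\beta\beta'}
\label{inter}
\ee
Regard the coefficients in (\ref{Gtilde}) as a $12\times12$ matrix. It has 24
entries $\pm1$ which sum to zero, and each row and each column sums to $\pm2$.
Therefore
\be
\widetilde G\cdot\widetilde G=24\cdot24-2\cdot48-2\cdot48=384
\ee
The self-intersection on $X$ is half of this. The flux thus contributes $96$ to
(\ref{tadpole}), and $102-96=6$ membranes are required, as claimed in
(\ref{main}).

\subsection{The Supersymmetry Condition}

It remains to show that $\epsilon$ does not occur in $H^4_{{\bf 35}^-}(X)$. Any
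two invariant maximal negative subspaces of $H^4(X,\R)$ are isomorphic as
representations, since one projects isomorphically onto the other. We may
therefore use (\ref{split}). On $Y$ the negative part is $H^{3,1}\oplus H^{1,3}$,
and $\sigma$ exchanges the two summands. Hence
\be
H^4_{{\bf 35}^-}(X)\otimes\C\cong H^{3,1}(Y)\oplus\C^3
\ee
Here $\C^3$ is the permutation representation on the singular points. It does
not contain $\epsilon$, because $\gamma_1$ acts on it trivially.

The residue of $P/f^2$ times the Euler form identifies $H^{3,1}(Y)$ with the
degree 12 part of the Jacobian ring of $f$ \cite{steenbrink}. This has a basis
of 804 monomials
\be
P=z_0^{k_0}z_1^{k_1}z_2^{k_2}z_3^{k_3}\,m,\qquad 0\le k_i\le 10,\qquad
m\in\{1,u,v,v^2\}
\ee
Since $\theta$ is invariant, $\Gamma$ acts as it does on $P/f$. In particular
$\gamma_3$ acts with an extra minus sign. For $\gamma_1$ and $\gamma_1'$ both to
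act by $-1$ we need $k_0-k_1\equiv k_2-k_3\equiv6\pmod{12}$. This leaves four
monomials:
\be
z_0^6z_2^6,\qquad z_1^6z_3^6,\qquad z_0^6z_3^6,\qquad z_1^6z_2^6
\ee
On the last two $\gamma_3$ acts by $-1$, and on the first two $\gamma_2$ acts by
$+1$. Both signs disagree with (\ref{epsvalues}). So $\epsilon$ is absent, and
\be
G\in H^4_{{\bf 27}^+}(X,\R)
\ee
for $\Omega_t$ and for all its $\Gamma$-invariant deformations. This proves (i).
The warp factor is then fixed by a Poisson equation whose solvability condition
is (\ref{tadpole}) \cite{becker}.

We can also count the invariant deformations. Write $A=z_0z_1$ and $B=z_2z_3$.
Invariance under $\gamma_1$ and $\gamma_1'$ requires $k_0=k_1$ and $k_2=k_3$,
and invariance under $\gamma_3$ then requires $m=u$. Imposing $\gamma_2$ leaves
\be
u(A^4+B^4),\qquad uAB(A^2+B^2),\qquad uA^2B^2
\ee
With two invariants in $\C^3$ and the overall radius, there are six invariant
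metric moduli.

\sect{The Vacuum in the Effective Three-Dimensional Theory}

Since $b^2=b^3=0$, the light scalar multiplets are the 808 metric moduli and the
positions of the membranes. There are no photons and no axions, and a finite
gauge group arising from torsion has no local degrees of freedom. We first show
that the flux lifts many of these fields, and then turn to the corrections.

At a point where $W=dW=0$, the fermion mass matrix is proportional to the
Hessian $M$ of $W$, and the scalar mass matrix to its square. The number of
massive multiplets is the rank of $M$. To compute it, take a family
$\Omega(\phi)$ of torsion-free structures in the standard gauge, where the first
derivatives are harmonic anti-self-dual forms. At each point of $X$ the forms
$\Omega(\phi)$ lie in a $GL(8,\R)$ orbit whose normal space is
$\Lambda^4_{\bf 27}$. Let $Q$ be the second fundamental form of this orbit, with
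its arguments projected to $\Lambda^4_{\bf 35}$. The harmonic form $G$ lies in
$\Lambda^4_{\bf 27}$ at every point, so it pairs only with the normal part of
$\partial^2\Omega$. This gives
\be
M(a,b)={1\over2\pi}\int_X\langle G,Q(a,b)\rangle\,\mathrm{vol}
\label{mass}
\ee
for harmonic forms $a,b$. The same formula holds on $Z$, because primitive
$(2,2)$-forms lie in $\Lambda^4_{\bf 27}$.

We evaluate $M$ on $Z$ first. Its shape moduli are the deformations
$f+\sum\phi_aP_a$ compatible with $\sigma$, which give a real form of the 804
complex deformations. As $\widetilde G\cdot H^2=0$, the superpotential is
proportional to the period of $\theta$ over $\widetilde G$. The normalization of
$\theta$ does not affect the rank, since $W=dW=0$. So $M(P_a,P_b)$ is a non-zero
multiple of $\ell_{\widetilde G}(P_aP_b)$, where for a cycle $L$ and a polynomial
$S$ of degree 24 we define
\be
\ell_L(S)=\int_L\mathrm{Res}\,{S\,\mu\over f^3}
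\ee
and $\mu$ is the Euler form.

For planes in ordinary Fermat varieties such periods are known \cite{MV}. In our
case they follow from three observations about $L=L(\alpha,\beta)$. First, $L$
is preserved by $v\to-v$, and by multiplying $(z_0,z_2)$ or $(z_1,z_3)$ by a
twelfth root of unity. So $\ell_L$ vanishes on all monomials of degree 24 except
\be
z_0^{k_0}z_1^{k_1}z_2^{10-k_0}z_3^{10-k_1}\,v
\label{monos}
\ee
Second, if $P_1$ vanishes on $L$, then $L$ persists under the deformation by
$\phi_1P_1$ and stays of type $(2,2)$. The period of
$\partial\theta/\partial\phi_2$ over $L$ then vanishes for all $\phi_1$, and
differentiating gives $\ell_L(P_1P_2)=0$. Writing (\ref{monos}) as a product of
two monomials of degree 12, we may therefore replace $z_0$ by $\alpha z_2$ and
$z_1$ by $\beta z_3$. Third, multiplying $z_0$ or $z_1$ alone by a twelfth root
of unity shows that $\ell_L(z_2^{10}z_3^{10}v)=c_0\alpha\beta$, with $c_0$ the
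same for all planes. The constant is non-zero because, by (\ref{inter}), the
$(2,2)$ class $L$ is not a multiple of $H^2$. Hence $\ell_L$ takes the value
$c_0\alpha^{k_0+1}\beta^{k_1+1}$ on (\ref{monos}).

When we sum over the planes in (\ref{Gtilde}), the sum over $\alpha$ vanishes
unless $k_0-k_1=\pm6$. The only non-zero values on monomials are
\be
\ell_{\widetilde G}\big((z_0z_3)^6A^jB^{4-j}v\big)=
-\ell_{\widetilde G}\big((z_1z_2)^6A^jB^{4-j}v\big)=12i\,c_0\,h_j
\ee
where $h_j=\rho^{j+1}+\bar\rho^{\,j+1}$, that is
\be
(h_0,\ldots,h_4)=(1,-1,-2,-1,1)
\ee
Thus $M$ pairs $v$ times polynomials of degree 8 in $z$ with polynomials of
degree 12 in $z$, and vanishes otherwise. Its rank is twice the rank of this
pairing.

Give a monomial in $z$ the label $(x,y)=(k_0-k_1,\,k_3-k_2)$. The monomials of
degree 8 with a given label are a fixed monomial times $A^sB^{n-s}$, where
$0\le s\le n$ and $2n=8-|x|-|y|$. There are 49 labels with $n\geq1$ and 32 with
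$n=0$. The label $(x,y)$ pairs only with the degree 12 labels $\pm(6,6)-(x,y)$,
and different labels have different partners. The pairing therefore splits into
one block for each $(x,y)$.

Suppose $x+y>0$; the case $x+y<0$ is the same. Only the partner $(6-x,6-y)$
contains monomials. Their number is $n'+1$, with $2n'=12-|6-x|-|6-y|\ge0$. If
$n\geq1$ then $|x|,|y|\le6$, and so $2n'=x+y\geq2$. The block is an
$(n+1)\times(n'+1)$ Hankel matrix made of consecutive $h_j$. These are all
non-zero and satisfy
\be
h_{j+2}=h_{j+1}-h_j,\qquad h_jh_{j+2}-h_{j+1}^2=-3
\ee
So the block has rank two if $n\ge1$ and rank one if $n=0$. The labels with
$x+y\neq0$ contribute $42\cdot2+30=114$.

If $x+y=0$, each of the two partners contains one monomial. Up to signs the two
columns are $(h_0,\ldots,h_{4-|x|})$ and $(h_{|x|},\ldots,h_4)$. The rank is
$1,2,2,1,1$ for $|x|=0,1,2,3,4$, which contributes $13$. Altogether, on the
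orbifold
\be
\mathrm{rank}\,M=2\,(114+13)=254
\label{rank}
\ee

\subsection{Masses on the Smooth Manifold}

We now show that (\ref{mass}) converges to its orbifold value as $t\to0$. This
needs an argument, because the integral is cubic in harmonic forms, which might
concentrate on the ALE spaces.

First, the correction $\eta$ in (\ref{joycesol}) is small in $L^2$. It is
anti-self-dual and orthogonal to the harmonic forms, so its exact and coexact
parts have equal norms. By (\ref{iter}) its coexact part is that of
$\varphi+F(\eta)$. Thus
$\|\eta\|_{L^2}\le\sqrt2\,(\|\varphi\|_{L^2}+C\|\eta\|_{C^0}\|\eta\|_{L^2})$,
which gives
\be
\|\Omega_t-\Omega'_t\|_{L^2}=O(t^{13/3})
\label{L2}
\ee

Let $a$ be a harmonic 4-form on $Z$. Near each singular point write $a=dw$,
where $|w|$ is bounded by a constant times the distance. Let $\psi$ be a cut-off
equal to $1$ up to distance $\delta$ and to $0$ beyond $2\delta$, and put
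$a'=a-d(\psi w)$. This is a closed, uniformly bounded form on $X$, and it
differs from $a$ only on a set of volume $O(\delta^8)$. Let $a_t=a'-d\xi$ be its
harmonic representative for $\Omega_t$. The form $(*a)'$, built in the same way
from $*a$, is also closed. Therefore
\be
\|d\xi\|^2_{L^2}=\int_X d\xi\wedge *_ta'
=\int_X d\xi\wedge\big(*_ta'-(*a)'\big)
\ee
By (\ref{L2}) the last factor is $O(\delta^4)$ in $L^2$, and so
\be
\|a_t-a'\|_{L^2}=O(\delta^4)=O(t^{16/5})
\label{L2harm}
\ee

The metric of $\Omega_t$ is Ricci-flat and $C^0$-close to that of $\Omega'_t$.
Its balls of radius $ct$ thus have nearly Euclidean volume, for a small fixed
$c$. By Anderson's regularity theorem \cite{anderson}, such a Ricci-flat metric
has curvature $O(t^{-2})$. The Bochner formula and Moser iteration on these
balls then give
\be
\sup|a_t|\le Ct^{-4}\sup_p\|a_t\|_{L^2(B(p,ct))}
\le C+Ct^{-4}\delta^4=O(t^{-4/5})
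\label{sup}
\ee
The same estimates apply to $G$. In (\ref{mass}) we now replace $G$, $a_t$ and
$b_t$, one at a time, by their primed versions. By (\ref{L2harm}) and
(\ref{sup}), each replacement changes the integral by $O(t^{12/5})$. The
remaining integrand is uniformly bounded and converges pointwise to the one on
$Z$. Hence $M(a_t,b_t)\to M(a,b)$, and (\ref{rank}) implies that
$\mathrm{rank}\,M\geq254$ on $X$ for small $t$. This proves (ii).

\subsection{Absence of Quantum Corrections to the Vacuum}

In this subsection we first let $X$ be any compact manifold of holonomy
$Spin(7)$ with $b^2=0$ and $H_3(X,\Z)=0$. The full superpotential $\Wt$ is a
smooth function of the light scalars at large radius $r$. It includes
higher-derivative, loop and instanton effects, and $r^{-4}\Wt$ tends to
$r^{-4}W$, with its derivatives, as $r\to\infty$.

Condition (\ref{susy}) alone does not guarantee a vacuum of $\Wt$. For example,
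write $W=r^4w$, where $w$ depends on the shape moduli, and add a term $cr^{-k}$
with $k>0$. The equations $\Wt=\partial_r\Wt=0$ then force $c=0$. Isometries
which preserve $G$ cannot forbid such a term.

Isometries which reverse $G$ do forbid it. $M$-theory has an exact symmetry
$\mathcal{P}$ which reflects one direction of the three-dimensional space-time
and sends $C\to-C$. It reverses the internal flux. It leaves invariant the
internal metric and the space-filling membranes, whose orientation and charge
both change sign. The measure of $\mathcal{N}=1$ superspace is odd under a
reflection, so the superpotential is odd under $\mathcal{P}$ \cite{BRW,GKW}.

Suppose that $G$ obeys (\ref{quant}), (\ref{tadpole}) and (\ref{susy}). Suppose
also that a finite group $\Gamma$ preserves $\Omega$, permutes the distinct
positions $y_i$ of the membranes, and acts on $G$ by a non-trivial character
$\epsilon$. Each $\gamma\in\Gamma$ lifts to the spin bundle so as to fix the
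parallel spinor. Combine $\gamma$ with $\mathcal{P}$ whenever
$\epsilon(\gamma)=-1$. The resulting transformations preserve $G$, and hence the
$C$-field up to gauge equivalence. They are exact symmetries of the
compactification, and so
\be
\Wt(\gamma\phi)=\epsilon(\gamma)\,\Wt(\phi)
\label{equiv}
\ee

The tangent space to the light scalars is the representation
\be
V=\R\oplus H^4_{{\bf 35}^-}(X,\R)\oplus\bigoplus_i T_{y_i}X
\ee
Let $V_1$ be its invariant subspace and $V_\epsilon$ the subspace on which
$\Gamma$ acts by $\epsilon$. The fixed locus of $\Gamma$ in field space is a
submanifold with tangent space $V_1$. On this locus (\ref{equiv}) implies that
$\Wt=0$. It also implies that $d\Wt$ transforms by $\epsilon$, and so vanishes on
every isotypic component of $V$ other than $V_\epsilon$. The overdetermined
system $\Wt=d\Wt=0$ has been reduced to $\dim V_\epsilon$ equations on
$\dim V_1$ variables. At leading order their linearization is the block
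$M:V_1\to V_\epsilon^*$ of the Hessian. This block vanishes in the radial
direction, since $W$ is homogeneous and $dW=0$. Applying the implicit function
theorem at each large $r$, we obtain the following criterion.

\medskip
\noindent{\it If $M:V_1\to V_\epsilon^*$ is onto, then at all sufficiently large
radii $\Wt$ has supersymmetric Minkowski vacua close to the classical one. The
$\Gamma$-invariant ones form a family of dimension
$\dim V_1-\dim V_\epsilon$. If $V_\epsilon=0$, the whole fixed locus of $\Gamma$
consists of such vacua.}
\medskip

We now return to our example. Section 2.3 shows that $\epsilon$ does not occur
among the metric moduli, so only the six membranes have to be considered. On $Y$
take the points at which $v=0$ and exactly one of the $z_i$ is non-zero. Setting
that coordinate to $1$ gives $u^3=-1$, so there are twelve such points. They are
smooth points of $Y$, they are permuted by $\Gamma$, and $\sigma$ identifies them
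in pairs. Their images are six distinct points of $X$, which is exactly the
number required by the tadpole. We place one membrane at each.

Each of these points is fixed by $\gamma_1$ or by $\gamma_1'$. That element acts
on the tangent space with eigenvalues $1$ and $e^{\pm i\pi/6}$, whereas
$\epsilon$ takes the value $-1$ on it. A vector in $V_\epsilon$ therefore has no
component at any of the six points, and
\be
V_\epsilon=0
\ee
It follows that $\Wt=d\Wt=0$ for all values of the six invariant metric moduli
in the large radius regime, whatever the corrections may be. This establishes
(iii). In particular, neither the one-loop term nor the brane instantons
discussed in \cite{AOG} can generate a cosmological constant or an F-term on
this locus.

The 254 masses found above persist at large radius, since the corrections to the
Hessian are subleading. The six invariant moduli remain exactly flat. The other
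light fields can receive masses from the corrections, but no tadpoles. These are
statements about the Wilsonian action, and we have not studied the infrared
dynamics of any interacting fields which stay massless. We also leave open
whether a protected vacuum exists in which the flux cancels the tadpole without
membranes.

\end{document}
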